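\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Loop-erased walks and row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05C50; Secondary 15A15, 15B48, 60J10}

\keywords{Fomin's identity, loop-erased walk, hitting probability,
total positivity}

\begin{abstract}
Fomin's identity expresses the minors of the walk matrix of a weighted
directed graph in terms of loop-erased walks.
We give a short proof, in full generality, by induction on the number of
vertices. The inductive step clears the starting point of the first walk
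by elementary row operations and then deletes it.
No path-switching involution or cycle expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\begin{minipage}{4in}
\small
\textsl{``Begin at the beginning,'' the King said gravely,
``and go on till you come to the end: then stop.''}
\begin{flushright}
L.~Carroll \cite[Chapter~XII]{carroll}
\end{flushright}
\end{minipage}
\end{flushright}

\medskip

Release two particles at points $a_1$ and $a_2$ on the rim of a finite planar
network, and let them wander independently until they are absorbed.
Let $b_1$ and $b_2$ be absorbing points on the rim, placed so that every
route from $a_1$ to $b_2$ meets every route from $a_2$ to~$b_1$.
Write $x_{ij}$ for the probability that the $i$th particle ends at~$b_j$.
S.~Fomin~\cite{fomin} discovered that the determinant
$x_{11}x_{22}-x_{12}x_{21}$ is itself a probability.
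It is the chance that the particles end at $b_1$ and~$b_2$, in this order,
and that the second one keeps off the path obtained by erasing
the loops of the first.
He proved a corresponding identity for minors of any size in any weighted
directed graph, and deduced from it the total nonnegativity of planar walk
and hitting matrices.

Why should a determinant know about loop erasure?
Here, informally, is the answer proposed in this paper.
If the second particle ever reaches~$a_1$, then from that moment on it behaves
like the first. This event therefore adds to the second row of the matrix
$(x_{ij})$ a multiple of the first row, and the determinant does not notice it.
So we may forbid the second particle to visit~$a_1$.
As for the first particle, loop erasure discards everything it does before it
leaves $a_1$ for the last time.
Once that part is removed, neither particle uses~$a_1$,
and we face the same problem in a network with one vertex fewer.

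Made precise, this is the whole proof, and it is no longer for $k$ walks than
for two. It never locates a first intersection or selects a pair of walks to
switch, and it uses only the first step of the loop-erased path.

Section~\ref{sec:networks} fixes notation.
Section~\ref{sec:earlier} describes the earlier approaches, for comparison only.
Section~\ref{sec:LE} records the one property of loop erasure that we need.
Fomin's identity is stated and proved in Section~\ref{sec:walk}
(Theorem~\ref{th:main}). Its planar version (Corollary~\ref{cor:planar})
and its version for hitting matrices (Section~\ref{sec:hitting})
are derived afterwards. No proof relies on an outside result.

\section*{Acknowledgments}

The identity and its corollaries are Fomin's, and the corollaries are deduced
here as they are in~\cite{fomin}.
Cutting a walk at its first or last visit to a vertex is a classical device.
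The description of loop erasure by last visits, and the deletion of vertices
one at a time along a loop-erased path, are familiar from the work of G.~Lawler
(see \cite[Section~3]{lawler-topics}).
The contribution of this paper is the inductive proof of
Theorem~\ref{th:main}, of which we know no earlier occurrence.

\section{Networks and families of walks}
\label{sec:networks}

We work in the setting of~\cite{fomin}.
A \emph{directed network} $\Gamma=(V,E,w)$ is a directed graph whose edges carry
independent commuting variables~$w(e)$.
The graph may be infinite and may have loops and multiple edges.
The \emph{weight} $w(\pi)$ of a finite walk $\pi$ is the product of the
variables along it; a walk of length~$0$ has weight~$1$.
Concatenation of walks is written as juxtaposition.
The \emph{walk matrix} $W$ has entries
\[
W(a,b)=\sum_{a\stackrel{\pi}{\longrightarrow}b} w(\pi)\qquad (a,b\in V),
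\]
the sum being over all walks from $a$ to~$b$.

Let $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$ be sequences of vertices, with
the $b_j$ distinct. The $a_i$ may occur in~$B$, and for the sake of the
induction we also allow them to repeat.
A \emph{family} from $A$ to $B$ is a tuple $(\pi_1,\dots,\pi_k)$ such that,
for some $\sigma\in S_k$, each $\pi_i$ is a walk from $a_i$ to~$b_{\sigma(i)}$.
Its \emph{signed weight} is $\sgn(\sigma)\,w(\pi_1)\cdots w(\pi_k)$.
Thus the determinant of the matrix
\[
W_{A,B}=\bigl(W(a_i,b_j)\bigr)_{i,j=1}^k
\]
is the total signed weight of all families from $A$ to~$B$.
A set of families \emph{cancels} if its total signed weight is zero.

All these sums are formal power series. Each monomial comes from only finitely
many families, so terms may be regrouped freely.
The resulting identities also hold for numerical weights whenever the series
$W(a_i,b_j)$ converge absolutely.

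\section{Path switching and cycle expansions (after \cite{fomin,talaska})}
\label{sec:earlier}

In an acyclic network, the families containing two intersecting walks cancel.
This is the theorem of Karlin--McGregor~\cite{km}, Lindstr\"om~\cite{lindstrom}
and Gessel--Viennot~\cite{gv}, proved by exchanging the tails of two walks.

Fomin \cite[Section~6]{fomin} adapts this exchange to networks with cycles.
Among the triples $(i,v,j)$ with $i<j$ and with $v$ lying on both $\pi_j$
and the loop-erased part of~$\pi_i$, he takes the first in a
lexicographic order. He cuts $\pi_i$ at a particular visit to~$v$, singled out by
two conditions on the loop erasure of the initial segment, cuts $\pi_j$ at its
first visit to~$v$, and exchanges the tails.
The exchange alters the loop-erased parts, so one has to check that the new
family leads to the same triple and the same two cuts.
This is checked in~\cite{fomin} for $k=2$ and left to the reader for general~$k$.
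For later accounts of the identity, see \cite[Section~9.6]{lawler-limic},
\cite[Section~2.4]{blv} and \cite[Section~2.2]{arista}.

A second proof can be assembled from rational formulas.
Let $\Gamma$ be finite, with weighted adjacency matrix~$Q$.
K.~Talaska~\cite{talaska} expands $\det(I-Q)\det(W_{A,B})$ as a signed sum
over disjoint systems of paths and cycles
(compare \cite[Lemma~4.1]{cim} for resistor networks).
Her proof uses another involution; Carrozza, Krajewski and Tanasa~\cite{ckt}
use Grassmann integrals instead.
To reach Fomin's identity from there, one sums the cycles into principal minors
of $I-Q$, writes ratios of these minors as products of diagonal entries of walk
matrices of subnetworks, and identifies the products with the total weight of
the erased loops; see \cite{marchal} and \cite[Section~3]{lawler-topics} for the
last two steps.

The proof below needs neither the selection rule and its invariance
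nor the matrix $I-Q$ and its minors.

\section{Loop erasure}
\label{sec:LE}

\begin{definition}[Lawler~\cite{lawler}]
Follow a walk $\pi$ until it first returns to a vertex it has already visited,
and cut out the loop just completed. Repeat until no vertex is visited twice.
What remains is the \emph{loop-erased part}~$\LE(\pi)$.
It has the same endpoints as~$\pi$.
\end{definition}

The following standard fact is often taken as the definition.

\begin{lemma}
\label{lem:LE}
Let $\pi$ start at~$v$, and let $\lambda$ be its initial segment up to its last
visit to~$v$ (possibly of length~$0$). Then either
\begin{itemize}
\item[(a)] $\pi=\lambda$, and $\LE(\pi)$ is the single vertex~$v$; or
\item[(b)] $\pi=\lambda e\rho$, where $e$ is an edge and $\rho$ is a walk
avoiding~$v$, and $\LE(\pi)=e\LE(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\lambda$ has positive length, then the first loop of $\pi$ lies
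within~$\lambda$, and cutting it out replaces $\lambda$ by a shorter closed walk
at~$v$. So all of $\lambda$ is erased first.
In case~(b) this leaves $e\rho$, which never returns to~$v$,
so all further erasures take place in~$\rho$.
\end{proof}

\section{Minors of walk matrices}
\label{sec:walk}

Call a family $(\pi_1,\dots,\pi_k)$ \emph{bad} if $\pi_j$ shares a vertex with
$\LE(\pi_i)$ for some $i<j$, and \emph{good} otherwise.

\begin{theorem}[Fomin {\cite[Theorem~6.1]{fomin}}]
\label{th:main}
In any directed network,
\begin{equation}
\label{eq:main}
\det(W_{A,B})=\sum \sgn(\sigma)\,w(\pi_1)\cdots w(\pi_k),
\end{equation}
where the sum is over the good families from $A$ to~$B$.
\end{theorem}

\begin{proof}
We must show that the bad families cancel.
A monomial involves only finitely many edges, so we may assume that $\Gamma$ is
finite. We use induction on~$|V|$, for all $k$, $A$ and $B$ at once.
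If $k\le 1$, as is forced when $|V|\le 1$, there are no bad families.
Otherwise put $v=a_1$, and let $\Gamma'$ be the network obtained by deleting
$v$ and its incident edges.

\smallskip
\emph{Step 1: families in which one of $\pi_2,\dots,\pi_k$ visits~$v$.}
These are all bad, because $v$ lies on $\LE(\pi_1)$.
Let $W'(a,b)$ be the total weight of the walks from $a$ to $b$ that avoid~$v$
(zero if $a=v$ or $b=v$). Cutting every other walk at its first visit to $v$ gives
\[
W(a_i,b)=W'(a_i,b)+h_i\,W(a_1,b),
\]
where $h_i$ is the total weight of the walks from $a_i$ to $v$ that visit $v$
only once. Since $h_i$ does not depend on~$b$, we can change $W$ to $W'$ in rows
$2,\dots,k$ of $W_{A,B}$ by subtracting multiples of the first row.
The determinant is unchanged, but it now counts only the families in which
$\pi_2,\dots,\pi_k$ avoid~$v$. Hence the other families cancel.

\smallskip
\emph{Step 2: families in which $\pi_2,\dots,\pi_k$ avoid~$v$.}
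Write $\pi_1=\lambda$ or $\pi_1=\lambda e\rho$ as in Lemma~\ref{lem:LE},
and sort these families into classes according to the segment
$\lambda$ or~$\lambda e$, respectively.
Fix a nonempty class, and shorten its members by removing that segment.
\begin{itemize}
\item[(a)]
If $\pi_1=\lambda$, then $v=b_j$ for a unique~$j$, and $(\pi_2,\dots,\pi_k)$ runs
once through all families in $\Gamma'$ from $(a_2,\dots,a_k)$ to $B$ with $b_j$
omitted. Each signed weight loses the same factor $(-1)^{j-1}w(\lambda)$.
\item[(b)]
If $\pi_1=\lambda e\rho$ with $v\stackrel{e}{\to}c$, then
$(\rho,\pi_2,\dots,\pi_k)$ runs once through all families in $\Gamma'$ from
$(c,a_2,\dots,a_k)$ to~$B$. Each signed weight loses the same factor
$w(\lambda)w(e)$.
\end{itemize}
By Lemma~\ref{lem:LE}, shortening removes from $\LE(\pi_1)$ only the vertex~$v$,
which the other walks avoid. So a member of the class is bad if and only if its
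shortening is bad. By the induction hypothesis for~$\Gamma'$,
the bad members of each class cancel.
\end{proof}

If the induction is unwound, Step~1 cancels each bad family at the vertex where
Fomin's involution switches tails. Because the earlier vertices of the
loop-erased paths have been deleted by then, that vertex is always the starting
point of the first walk. This is why row operations suffice.

\begin{example}
Let $V=\{1,2,3\}$, with edges $1\to2$, $2\to1$, $2\to3$, $3\to2$ of weights
$p,q,r,s$. Take $A=(1,3)$ and $B=(2,3)$, and put $\Delta=1-pq-rs$. Then
\[
\det(W_{A,B})=\frac{1}{\Delta^2}
\det\begin{pmatrix} p & pr\\ s & 1-pq\end{pmatrix}=\frac{p}{\Delta}.
\]
The proof first deletes the vertex~$1$. This is case~(b), and the removed
segments have total weight $W(1,1)\,p=(1-rs)\,p/\Delta$.
It then deletes the vertex~$2$. This is case~(a), and the removed segments have
total weight $1/(1-rs)$. Only the walk of length~$0$ at the vertex~$3$ is left,
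and the product of the two factors is indeed $p/\Delta$.
\end{example}

The hypothesis of the next statement holds, for instance, when $\Gamma$ is drawn
without crossings in a disk and $a_1,\dots,a_k,b_k,\dots,b_1$ lie on its boundary
in this cyclic order.

\begin{corollary}[{\cite[Theorem~6.4]{fomin}}]
\label{cor:planar}
Suppose that, whenever $i<i'$ and $j>j'$, every walk from $a_i$ to $b_j$ meets
every walk from $a_{i'}$ to~$b_{j'}$. Then
\[
\det(W_{A,B})=\sum w(\pi_1)\cdots w(\pi_k),
\]
summed over walks $a_i\stackrel{\pi_i}{\longrightarrow}b_i$ such that $\pi_{i+1}$
avoids $\LE(\pi_i)$ for $1\le i<k$.
Every minor of $W_{A,B}$ is a power series with nonnegative coefficients.
\end{corollary}

\begin{proof}
The loop-erased parts in a good family are pairwise disjoint, so its permutation
has no inversions. Thus every good family occurs in the sum, with the right sign.

Conversely, take a family occurring in the sum. We show by induction on $j-i$
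that $\pi_j$ avoids $\LE(\pi_i)$ for $i<j$, the case $j-i=1$ being given.
If $j-i\ge2$ and the two meet, their union contains a walk from $a_i$ to~$b_j$.
By hypothesis this walk meets $\LE(\pi_{j-1})$.
But $\LE(\pi_{j-1})$ is disjoint from $\pi_j$ by assumption,
and from $\LE(\pi_i)$ by induction. So the family is good.

The last assertion follows because the hypothesis passes to subsequences of $A$
and~$B$.
\end{proof}

\section{Minors of hitting matrices}
\label{sec:hitting}

Fix a set $\partial\Gamma\subset V$ of \emph{boundary} vertices, and call the
others \emph{interior}.
A \emph{hitting walk} is a walk of positive length that ends on the boundary and
whose intermediate vertices are all interior.
For $a\in V$ and $b\in\partial\Gamma$, the entry $X(a,b)$ of the
\emph{hitting matrix} is the total weight of the hitting walks from $a$ to~$b$.
When a hitting walk returns to its starting point, we treat its two ends as
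different vertices in forming its loop-erased part.
This convention is implicit in the proof in~\cite{fomin}.

\begin{corollary}[{\cite[Theorems~7.1 and~7.2]{fomin}}]
\label{cor:hitting}
Let $a_1,\dots,a_k\in V$ be distinct, and let
$b_1,\dots,b_k\in\partial\Gamma$ be distinct. Then
\[
\det(X_{A,B})=\sum \sgn(\sigma)\,w(\pi_1)\cdots w(\pi_k),
\]
summed over the families of hitting walks from $A$ to $B$ in which $\pi_j$ and
$\LE(\pi_i)$ share no interior vertex for any $i<j$.

Suppose in addition that, whenever $i<i'$ and $j>j'$, every hitting walk from
$a_i$ to $b_j$ shares an interior vertex with every hitting walk from $a_{i'}$
to~$b_{j'}$. Then the same formula holds with $\sigma$ restricted to the identity
and the condition imposed only for $j=i+1$,
and all minors of $X_{A,B}$ have nonnegative coefficients.
\end{corollary}

\begin{proof}
Replace each boundary vertex by two copies: a source, which keeps its outgoing
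edges, and a sink, which keeps its incoming edges.
Read each $b_j$ as a sink and each $a_i\in\partial\Gamma$ as a source.
The walks from $a_i$ to $b_j$ in the new network are exactly the old hitting
walks, with the same weights and loop-erased parts.
A source or sink can occur only at an end of a walk, so two walks of a family can
meet only at interior vertices.
Now apply Theorem~\ref{th:main} and Corollary~\ref{cor:planar} to the new network.
\end{proof}

\begin{example}
The convention on closed hitting walks matters only when $A$ and $B$ overlap, but
then it is needed. Join an interior vertex $u$ to boundary vertices $x$ and $y$
by edges in both directions, and let $A=B=(x,y)$.
Then $X_{A,B}$ has rank one, so its determinant is zero.
If $x\to u\to x$ were erased to a point, the sum in Corollary~\ref{cor:hitting}
would have a single term, coming from the family
$(x\to u\to x,\ y\to u\to y)$.
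\end{example}

\subsection*{Markov chains}
Let the weights be the transition probabilities of a Markov chain with countably
many states. Run $k$ independent copies of the chain from $a_1,\dots,a_k$,
stopping each at its first visit to $\partial\Gamma$ after time~$0$.
The probability that they trace given hitting walks $\pi_1,\dots,\pi_k$ is
$w(\pi_1)\cdots w(\pi_k)$, and all the series in Corollary~\ref{cor:hitting}
converge absolutely.
Under the additional hypothesis of that corollary, $\det(X_{A,B})$ is therefore
the probability that the $i$th copy stops at $b_i$ for every~$i$, and that each
copy after the first avoids, in the interior, the loop-erased path of its
predecessor. This is \cite[Theorem~7.4]{fomin}; for $k=2$ it is the statement
with which we began.

\end{document}
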